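# CP ASYMMETRIES IN CHARMLESS BEAUTY DECAYS: POWER CORRECTIONS TO THE INCLUSIVE FSI PHASE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The CP odd difference of inclusive charmless widths has so far been known for a free $b$ quark. We calculate its heavy quark expansion through $1/m_b^3$, at the leading order in $\alpha_s$, with the full dependence on $m_c$ and with the Penguin operators included. Only a spectator with the flavour of the daughter quark can affect the result. With quark model matrix elements it reduces the width difference by 11–15% in $\Lambda_b$ and $\Xi_b$ and by more than half in $\Omega_b$. The cancellation between the $b\to s$ and $b\to d$ width differences therefore fails for baryons.

&nbsp;

Direct CP violation has been observed in both beauty mesons and beauty baryons. Its interpretation in any particular mode requires the final state interaction (FSI) phases, which are poorly known. The sum over all charmless states is better suited to theory. There the phase is generated at short distances$^1$, by the rescattering of $c\bar c$ into light quarks.

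Gérard and Hou$^2$ clarified the unitarity constraints on this inclusive asymmetry and found it to be very small. Uraltsev$^3$, reporting work with Dokshitzer, summed the leading logarithms and showed that the lowest order effect survives. Lenz, Nierste and Ostermaier$^4$ obtained asymmetries of about $-1\%$ for $b\to s$ and $+2\%$ for $b\to d$. They noted that in $B^\pm$ the two width differences cancel up to small $m_s$ terms, which provides a test of the KM mechanism. The charmless rates have recently been computed to next-to-leading order for a general operator basis$^5$.

All these results refer to a free quark, and ref.$^3$ argues only that nonperturbative effects are power suppressed. Power corrections are known for the total widths$^{6,7}$, and spectator terms have been studied for the charmless branching ratios$^8$. They cannot be carried over to the width difference, which involves two on-shell states and a hard gluon, all moving in the soft field of the hadron. To our knowledge this problem has not been treated.

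We solve it here through $1/m_b^3$. Like the earlier authors we assume quark–hadron duality, including the separation of charmless from charmed states; charmonium counts as charmed. Both $b$ and $c$ are treated as heavy, $m_s$ is counted as a hadronic scale, and electromagnetic effects and $B^0$–$\bar B^0$ mixing are left out. Formulas are written for $b\to s$; for $b\to d$ one interchanges $s$ and $d$.

The starting point is the unitarity relation$^3$. Write the Hamiltonian as $\lambda_uH_u+\lambda_cH_c$ with $\lambda_p=V_{pb}V_{ps}^*$. Each $H_p$ contains $C_1Q_1^p+C_2Q_2^p$ and the common Penguin terms $C_{3\ldots6}Q_{3\ldots6}$ and $C_8Q_8$, in the basis of ref.$^4$. Then

$$
\Delta\Gamma_s\equiv\Gamma(\bar H_b)-\Gamma(H_b)=2\,{\rm Im}(\lambda_u^*\lambda_c)\sum_{F,I}\left[A_u(F)\,T_{FI}\,A_c(I)-(u\leftrightarrow c)\right].\tag{1}
$$

Here $F$ is charmless, $A_p$ are the weak amplitudes without FSI, and $T$ is the strong rescattering amplitude. Charmless states $I$ cancel in the sum$^{2,3}$. The factor ${\rm Im}(\lambda_u^*\lambda_c)$ is the Jarlskog invariant $J$ for $b\to s$ and $-J$ for $b\to d$.

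Two statements make the expansion of eq.(1) tractable at order $\alpha_s$.

**(a)** To all orders in $1/m_b$, the only light quark field that appears in the operators is that of the daughter quark $s$. Gluonic operators are kept as such, without using the gluon equation of motion.

**(b)** The light quark loop cancels the hard gluon propagator even in the soft field. The first remainder is of order $1/m_b^3$ and is given by eq.(9) below.

To prove (a), note that $T_{FI}$ must create a $c\bar c$ pair. One on-shell parton and soft fields cannot reach the threshold, so two hard partons are needed and $T=O(\alpha_s)$. The $A_p$ are then tree amplitudes of $Q_{1\ldots6}$, which contain no hard gluon. This leaves the annihilation $f\bar f\to g^*\to c\bar c$ of a light pair, as for the free quark$^3$.

The forward graph thus consists of the daughter line and a chain: a cut light loop, a gluon of momentum $q$, and a cut charm loop. Soft quark legs arise by opening a line, since attaching them elsewhere costs another $\alpha_s$. If the light loop is opened, $q$ is light-like up to soft momenta. The expansion in these momenta is supported at $q^2=0$, whereas the cut charm loop vanishes for all $q^2<4m_c^2$. Hence only the daughter line can be opened, which proves (a).

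We now write the chain explicitly. Put $m_b=1$, $t=q^2$, $\bar t=1-t$, $z=m_c^2$, $\gamma_L^\mu=\gamma^\mu(1-\gamma_5)/2$ and $\hat p=p_\mu\gamma^\mu$. A Fierz transformation brings each operator to the form

$$
4(\bar s\gamma_L^\mu T^ab)\,\bar f\gamma_\mu(v-a\gamma_5)T^af+4(\bar s\gamma_L^\mu b)\,\bar f\gamma_\mu(v_0-a_0\gamma_5)f .
$$

For $Q_{2,4}$ one has $v=a=1$ and $v_0=a_0=1/6$. For $Q_{1,3}$ one has $v=a=0$ and $v_0=a_0=1/2$. The operators $Q_{5,6}$ differ from $Q_{3,4}$ by the sign of $a,a_0$.

For $f=s$ there is also an exchange term, in which $Q_3$ acts as $Q_2$ and $Q_4$ as $Q_1$. The exchange term of $Q_{5,6}$ produces a spinless pair. It needs both a soft gluon and two chirality flips, and is beyond our accuracy.

Let $R$ be a cut loop weighted with these couplings and summed over flavours. Without the field a single flavour gives $R_{\mu\nu}=v\,h\,tP_{\mu\nu}$, where

$$
P_{\mu\nu}=g_{\mu\nu}-q_\mu q_\nu/t,\qquad h=\beta(3-\beta^2)/2,\qquad \beta^2=1-4y,\qquad y=m_f^2/t .
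$$

With $\Delta^{-1}$ the gluon propagator and $\Gamma_0=G_F^2m_b^5/192\pi^3$, eq.(1) becomes

$$
\Delta\Gamma_s=-\frac89\,\alpha_sJ\,\Gamma_0\,Z_s,\qquad Z_s=-96\pi^2\left\langle(\bar b\gamma_L^\mu s)\,W_{\mu\nu}\,(\bar s\gamma_L^\nu b)\right\rangle,\tag{2}
$$

$$
W=R_u^{\rm light}\Delta^{-1}R_c^{\rm charm}-(u\leftrightarrow c).
$$

Colour matrices are implied, and $\langle\ldots\rangle$ is the forward matrix element divided by $2M_{H_b}$. The normalization follows from the free decay. There rescattering adds $-i\alpha_shC_2/6$ to the coupling $v$, and half of this interferes with the $V-A$ tree amplitude, whose octet width is $\frac83C_2^2\Gamma_0$.

The two-quark operators up to dimension six are fixed by their zero- and one-gluon matrix elements. We may therefore use the external field method$^9$ to first order in a field $F_{\mu\nu}$ that is diagonal in colour. Each line has a charge $e_i$, and its covariant momentum obeys $[\Pi_\mu,\Pi_\nu]=ie_iF_{\mu\nu}$.

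Let $e_1,e_2$ be the charges of the two quark lines of a loop. The gluon carries $e=e_1-e_2$, and $e_b=e_s+e\equiv1$. Colour is restored with $T^aT^cT^a=-T^c/6$ and $d^{abc}T^aT^b=\frac56T^c$. Relative to $C_F=4/3$ this gives

$$
e_s\to-\tfrac18,\qquad e\to\tfrac98,\qquad a\,(e_1+e_2)\to\tfrac58a+\tfrac32a_0 .\tag{3}
$$

The coupling $v_0$ drops out by Furry's theorem.

Denote $j_\nu=\partial^\mu F_{\mu\nu}$. It suffices to take $\partial_\lambda F_{\mu\nu}=(g_{\lambda\mu}j_\nu-g_{\lambda\nu}j_\mu)/3$. The traceless part of $\partial F$ can enter only as a derivative along the $b$ momentum, and its matrix element vanishes.

We represent every kernel as a straight Wilson line times a function of the momentum $p$ and the midpoint $X$. The one-gluon vertex of a function $f(\Pi^2)$ is $2e_i(pA)[f(p_+^2)-f(p_-^2)]/(p_+^2-p_-^2)$. Expanding it to second order in $p_+-p_-$ and subtracting the vertex of the Wilson line gives $f(\Pi^2)\to f-\frac{e_i}{3}(pj)f''$. The same comparison shows that multiplication by $\Pi_\mu$ acts as

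$$
p_\mu+\frac i2\frac{\partial}{\partial X^\mu}+\frac{ie_i}{2}F_{\mu\nu}\partial_p^\nu+\frac{e_i}{12}\partial_\lambda F_{\mu\nu}\,\partial_p^\lambda\partial_p^\nu .\tag{4}
$$

Since $\hat\Pi^2=\Pi^2+e_i\sigma F/2$, we obtain

$$
(\hat\Pi+m)f(\hat\Pi^2)\to(\hat p+m)f+\frac{e_i}4\{\hat p+m,\sigma F\}f'-e_i\left[\frac23\hat jf'+\frac{(2\hat p+3m)(pj)+p^2\hat j}{9}f''\right].\tag{5}
$$

For $f=\delta(p^2-m^2)$ this is the cut quark propagator $S$.

Consider first the loops. The vector loop $R^V$ is the angular average of $\frac34\beta\,{\rm Tr}[\gamma_\mu S(p_1)\gamma_\nu S(-p_2)]$, with the $\delta$ functions absorbed in the phase space. The loop $R^A$ has $\gamma_\nu\gamma_5$ in place of $\gamma_\nu$. To handle $f'$ and $f''$ we put $p_1^2=m^2+t\epsilon$, so that $f'\to-\partial_\epsilon/t$ and $f''\to\partial_\epsilon^2/t^2$. Then

$$
p_{1,2}=x_{1,2}\,q\pm l,\quad x_{1,2}=\frac{1\pm\epsilon}2,\quad \overline{l_\mu l_\nu}=-\frac{t\beta^2}{12}P_{\mu\nu},\quad\beta^2=(1-\epsilon)^2-4y .
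$$

The insertion in the second line follows by charge conjugation. Define $F^\perp=PFP$, $j^\perp=Pj$, the dual field by $\sigma F^\star=\sigma F\gamma_5$, and

$$
X^T=(jq)P_{\mu\nu},\qquad X^L=(jq)\,q_\mu q_\nu/t,\qquad X^M=j^\perp_\mu q_\nu+q_\mu j^\perp_\nu,
$$

$$
X^5=\tfrac14{\rm Tr}[\gamma_\mu\hat j\gamma_\nu\gamma_5\hat q],\qquad Y=F^\star_{\mu\nu}+[(F^\star q)_\mu q_\nu+q_\mu(F^\star q)_\nu]/t .
$$

The traces give

$$
R^V=h\,tP+ie(\omega F+\kappa F^\perp)+\frac et\left(\tau_TX^T+\tau_LX^L+\tau_MX^M\right),\tag{6}
$$

$$
R^A=(e_1+e_2)\left(-i\kappa Y+\tau_5X^5/t\right).\tag{7}
$$

With primes denoting $\partial_\epsilon$ at $\epsilon=0$, the coefficients are

$$
\begin{aligned}
\kappa&=-\tfrac12h'=3y/\beta,\qquad\omega=\kappa+\tfrac32\beta,\\
\tau_T&=\tfrac43(\beta x_2)'+\tfrac13\left(\tfrac13x_1\beta^3-2\beta x_1x_2-y\beta\right)''=-\frac{1-2y}{\beta}+\frac{2y(1+2y)}{3\beta^3},\\
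\tau_L&=-\tfrac43(\beta x_2)'+\tfrac13\left(2\epsilon\beta x_1x_2-y\epsilon\beta\right)''=\frac{1-2y}{\beta},\\
\tau_M&=-\tfrac43(\beta x_2)'+\tfrac13\left(\tfrac16\epsilon\beta^3+y\beta x_2\right)''=\frac{1-y}{\beta}-\frac{2y^2}{3\beta^3},\\
\tau_5&=-\tfrac43(\beta x_2)'-\tfrac19\left(\tfrac12\beta^3-3y\beta x_2\right)''=\frac{1-5y/3}{\beta}-\frac{2y^2}{3\beta^3}.
\end{aligned}\tag{8}
$$

The $\kappa$ term of $R^A$ is the absorptive part of the soft gluon effect known from rare decays$^{10}$.

Gauge invariance requires $\Pi^\mu R_{\mu\nu}=0$. By eq.(4), with dots for $d/dt$, this means

$$
\omega=\tfrac32h+t\dot h,\qquad\tau_L=\tfrac23\omega,\qquad\tau_M=\tfrac12\omega+\tfrac13\kappa+\tfrac14h+\tfrac19(t^2\ddot h+4t\dot h).
$$

The functions (8) satisfy all three relations.

We can now prove (b). In the background Feynman gauge $\Delta_{\mu\nu}=\Pi^2g_{\mu\nu}+2ieF_{\mu\nu}$, and eq.(4) gives $\Delta_{\mu\nu}-\Pi_\mu\Pi_\nu\to tP+\frac32ieF$. For a massless loop at $t>0$, eq.(6) therefore reads

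$$
R^V_0=\Delta-\Pi\,\Pi+\frac et\,(X^L+X^M-X^T).
$$

Let ${\cal P}=1-\Pi\,\Pi^{-2}\,\Pi$ be the covariant transverse projector. Since $R_0^V$ is transverse, $R_0^V={\cal P}\Delta{\cal P}-eX^T/t$. Furthermore $\Delta_{\mu\nu}\Pi^\nu=\Pi_\mu\Pi^2+O(j)$, so $\Delta$ mixes transverse and longitudinal vectors only at order $j$. Thus ${\cal P}\Delta^{-1}{\cal P}$ is the inverse of ${\cal P}\Delta{\cal P}$ up to $O(j^2)$. The charm loop is transverse in its gluon index. For light couplings $v',a'$ and charm couplings $v,a$ it follows that

$$
(v'R_0^V-a'R_0^A)\,\Delta^{-1}(vR^V-aR^A)=v'(vR^V-aR^A)-\frac{vh}{t}\left[v'eX^T+a'(e_1+e_2)X^5\right],\tag{9}
$$

which is statement (b). From here on $h,\beta,y$ refer to charm.

The antisymmetrization in eq.(2) removes the products of two Penguin coefficients. Using eq.(3) for the axial couplings, the products $v'v$, $v'a$ and $a'v$ become

$$
\begin{aligned}
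c_V&=C_2\,(C_2+C_3+4v_P),\\
c_A&=(C_2+C_3+3v_P)\,a_T+C_2a_P,\\
c_A'&=(C_2+v_P)\,a_T+C_2\left[3a_P+(7C_3+6C_4)/8\right],
\end{aligned}\tag{10}
$$

where $v_P=C_4+C_6$, $a_T=(7C_2+6C_1)/8$ and $a_P=[7(C_4-C_6)+6(C_3-C_5)]/8$.

It remains to attach the daughter line, of momentum $k=p-q$. If it is hard, eq.(2) gives $Z_s=4\langle\bar b\Sigma b\rangle$, where

$$
\Sigma=-\int dt\,\Phi\;\overline{\gamma^\mu S(k)\gamma^\nu W_{\mu\nu}}
$$

and $\Phi=2|\vec k|/\sqrt{p^2}$. The chiral projector sets a $\gamma_5$ on the right to $-1$; its factor $1/2$ and $C_F$ are included in the 4. We use the parameters of ref.$^7$:

$$
\mu_G^2=\tfrac12\langle\bar b\sigma Fb\rangle,\qquad\rho_D^3=\tfrac12\langle\bar b\hat jb\rangle,\qquad\langle\bar bb\rangle=1-\tfrac12(\mu_\pi^2-\mu_G^2).
$$

Between on-shell spinors $\{\hat p,\sigma F\}=2\sigma F+2\hat j$, while $[\hat p,\sigma F]$ vanishes. So $\frac14\{\hat p,\sigma F\}\to\mu_G^2+\rho_D^3$. We call $g_i$ the coefficients of this combination and $d_i$ the additional coefficients of $\rho_D^3$. They have three sources.

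The first is the $b$ line. The field-free part of $4\Sigma$ is $\hat p\,\varphi(p^2)$, with $\varphi(s)=2\int dt\,h\,(s-t)^2(s+2t)/s^2$. We use eq.(5) to replace it by $\hat\Pi\varphi(\hat\Pi^2)$ and then apply the equation of motion. This yields

$$
\zeta=\varphi(1),\qquad g_b=-\varphi'(1),\qquad d_b=\tfrac23\left[2\varphi'(1)+\varphi''(1)\right].
$$

The second is the field in the chain (9). The angular averages of $-\gamma^\mu\hat k\gamma^\nu(\ldots)_{\mu\nu}$ are

$$
(iF,\ iF^\perp,\ -iY)\to\frac{\bar t}{12t}\,(3t,\ 1+2t,\ 2+t)\,\{\hat p,\sigma F\},
$$

$$
(X^T,X^L,X^M,X^5)\to\frac{\bar t}{4t}\,\big((1+t)(1+2t),\ -1-t,\ 2\bar t,\ -2t\bar t\,\big)\,\hat j .
$$

The charm loop then gives $g_{V,A}$ and $d_{V,A}$, and the remainder in eq.(9) gives $d'_{V,A}$.

The third is the daughter line, which we regulate by a mass squared $\eta$. Let $E=(\bar t+\eta)/2$, so that $\Phi=2\sqrt{E^2-\eta}$. Eq.(5) gives

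$$
g_s=4\partial_\eta\!\int\! dt\,h\Phi\,(tE-\Phi^2/6),\qquad d_s=\tfrac{16}3\partial_\eta U_1-\tfrac89\partial_\eta^2(U_2+\eta U_1),
$$

$$
U_1=\int\! dt\,h\Phi\,(3-6E+2E^2+\eta),\qquad U_2=\int\! dt\,h\Phi\,2E\left[3(1+\eta)E-4E^2-2\eta\right].
$$

Only $d_s$ is singular as $\eta\to0$. For $h\equiv1$ the relevant terms are $\eta(3\ln\eta+\frac72)$ in $U_1$ and $\eta^2(\frac32\ln\eta+4)$ in $U_2$. For the difference $h-h_1$, where $h_1=h(t=1)$, the limit can be taken under the integral. Hence

$$
d_s=h_1\left(8\ln\eta+\frac{28}3\right)-\frac83\int_0^1\!dt\,(2+t+3t^3)\frac{h-h_1}{1-t},
$$

with $h=0$ below threshold. In terms of $w=\sqrt{1-4z}$ and $L=\ln\frac{1+w}{1-w}$, one has $h_1=w(1+2z)$ and

$$
d_s=w\left(\frac{28}3+\frac{56}3z-32z^2\right)+16L\,(1-3z^2-4z^3)+8h_1\ln\frac{\eta z^2}{w^4}.\tag{11}
$$

If instead the daughter line is soft, then $q=p$ and eq.(2) gives directly $96\pi^2c_Vh_1\langle O_s\rangle$, with

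$$
O_s=(n_\mu n_\nu-g_{\mu\nu})(\bar b\gamma_L^\mu T^as)(\bar s\gamma_L^\nu T^ab)
$$

and $n$ the velocity of the hadron. This is the colour octet analogue of Pauli interference in semileptonic baryon decays$^{11}$.

In the NDR $\overline{\rm MS}$ scheme, eq.(2.32) of ref.$^7$ implies the one-loop matrix element $\langle O_s\rangle=\rho_D^3[\ln(\mu^2/\eta)-\frac23]/96\pi^2$. It reproduces the $\ln\eta$ of $-d_s/8$. Matching therefore amounts to the replacement

$$
\ln\eta\to\ln(\mu^2/m_b^2)-\tfrac23\tag{12}
$$

in eq.(11).

The physical strange mass enters through the field-free integrand $2h\Phi[(1-\eta)^2+t(1+\eta)-2t^2]$ at $\eta=m_s^2$, and shifts $\zeta$ by $-g_mm_s^2$. In the light loop it appears only as $m_s^4$.

All remaining integrals reduce to $I_n=\int_{4z}^1t^ndt/\beta$, for which $I_{-1}=L$ and $(n+1)I_n=w+(4n+2)zI_{n-1}$. The $\epsilon$ derivatives act after the integration over $t$, so the $\beta^{-3}$ terms are finite parts. They obey $\int\chi\,z\,dt/(t^2\beta^3)=\frac12\int\dot\chi\,dt/\beta$ when $\chi(1)=0$. The results are:

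| | integrand on $4z<t<1$ | coefficient of $w$ | coefficient of $L$ |
|---|---|---|---|
| $\zeta$ | $2h\bar t^2(1+2t)$ | $1-10z+18z^2-36z^3$ | $48z^3-72z^4$ |
| $g_m$ | $6h(1+t^2)$ | $8-20z-24z^2$ | $-48z^3$ |
| $g_b$ | $-2h(1+3t^2-4t^3)$ | $-2+8z+12z^2-72z^3$ | $48z^3-144z^4$ |
| $g_s$ | $2h(1-3t^2)$ | $-12z+24z^2$ | $48z^3$ |
| $g_V$ | $4\bar t^2[\omega+\kappa(1+2t)/(3t)]$ | $4-16z+48z^2$ | $-48z^2+96z^3$ |
| $g_A$ | $4\kappa\bar t^2(2+t)/(3t)$ | $4+2z+12z^2$ | $-12z+24z^3$ |
| $d_b$ | $\frac83h(1+2t^3)$ | $4-8z-8z^2-48z^3$ | $-96z^4$ |
| $d_V$ | $2\bar t^2[\tau_T(1+t)(1+2t)-\tau_L(1+t)+2\tau_M\bar t\,]/t^2$ | $\frac{58}3-\frac{16}3z+40z^2$ | $-12+8z-24z^2+80z^3$ |
| $d_A$ | $-4\tau_5\bar t^3/t$ | $10-10z+12z^2$ | $-4+4z-24z^2+24z^3$ |
| $d_V'$ | $-2h\bar t^2(1+t)(1+2t)/t^2$ | $-\frac2{5z}+\frac{51}5-\frac{102}5z+16z^2$ | $-2-12z^2+32z^3$ |
| $d_A'$ | $-4h\bar t^3/t$ | $14-52z-16z^2$ | $-4+72z^2-32z^3$ |

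Collecting the terms with the weights (3) and restoring $m_b$, we arrive at the result:

$$
\boxed{\begin{aligned}
\Delta\Gamma_s=-\frac89\alpha_sJ\,\Gamma_0\Big\{&c_V\Big[\zeta\Big(1-\frac{\mu_\pi^2-\mu_G^2}{2m_b^2}\Big)-g_m\frac{m_s^2}{m_b^2}+96\pi^2h_1\frac{\langle O_s\rangle}{m_b^3}\Big]\\
&+G\,\frac{\mu_G^2}{m_b^2}+(G+D)\frac{\rho_D^3}{m_b^3}+O(\alpha_s,\,1/m_b^4)\Big\},
\end{aligned}}\tag{13}
$$

$$
G=c_V\left(g_b-\tfrac18g_s+\tfrac98g_V\right)-c_Ag_A,
$$

$$
D=c_V\left(d_b-\tfrac18d_s+\tfrac98d_V+\tfrac98d_V'\right)-c_Ad_A-c_A'd_A' .
$$

The term $c_V\zeta$ is the free quark result of refs.$^{3,4}$.

The same building blocks describe ordinary nonleptonic widths, so they can be tested against the Darwin coefficients of ref.$^7$ in three ways.

1. For $h\equiv1$ the sum $g_b+g_s+d_b+d_s$ is $6+8\ln(\mu^2/m_b^2)$. This is eq.(3.2) of that paper.

2. The axial combination is $-2(g_A+d_A)=w(-28+16z-48z^2)+L(8+16z+48z^2-96z^3)$. It equals their $C_{\rho_D,12}-C_{\rho_D,22}$ for $b\to c\bar cs$.

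3. For two $V-A$ currents one drops the explicit mass terms from the loop trace. Then $\zeta$ becomes $w(1-14z-2z^2-12z^3)+24z^2(1-z^2)L$, $g_V$ becomes $g_A$, and $d_V$ becomes $w(\frac{58}3-\frac{10}3z+4z^2)-4L(3-3z+2z^2-2z^3)$. The sum $g_b+d_b+d_V-d_A$ is now
$$\tfrac23\left[w(17+8z-22z^2-60z^3)-12L(1-z-2z^2+2z^3+10z^4)\right],$$
which is their eq.(3.11).

The terms $d'_{V,A}$ are specific to rescattering and rest on eq.(9).

For numerical estimates we take $m_b=4.8$ GeV, $m_c/m_b=0.3$, $\alpha_s=0.216$, $J=3.1\cdot10^{-5}$ and the leading logarithmic values $C_{1\ldots6}=(-0.249,\ 1.108,\ 0.011,\ -0.026,\ 0.007,\ -0.031)$. Then $c_V=0.99$, $c_A=0.75$, $c_A'=0.84$ and $\zeta=0.242$. The free quark width difference has the magnitude $\Delta\Gamma^{(0)}\simeq2\cdot10^{-4}\,\Gamma_{\rm tot}(B^+)$, in agreement with ref.$^4$. At $\mu=m_b$ the ratio of eq.(13) to its free quark value is

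$$
r_s=1-\frac{\mu_\pi^2}{2m_b^2}+1.27\frac{\mu_G^2}{m_b^2}-19.5\frac{m_s^2}{m_b^2}-40\frac{\rho_D^3}{m_b^3}+3.7\cdot10^3\,\frac{\langle O_s\rangle}{m_b^3}.\tag{14}
$$

For $m_c/m_b=0.25$ the last four coefficients are $0.95$, $-14.1$, $-37$ and $2.3\cdot10^3$.

The chromomagnetic coefficient is small because the vector and axial parts of $G/(c_V\zeta)$, $+4.2$ and $-3.4$, nearly cancel. The spectator term is instead enhanced. A soft daughter quark leaves all the energy to the $c\bar c$ pair, so the phase space factor $\zeta=0.24$ is replaced by $h_1=0.94$.

We take the hadronic parameters from ref.$^{12}$. For $B$ mesons $\mu_\pi^2=0.45$ GeV$^2$ and $\mu_G^2=0.27$ GeV$^2$ together give $+0.5\%$. The Darwin term gives $-1\%$ for the on-shell value $\rho_D^3=0.03$ GeV$^3$ and $-6\%$ for the kinetic value $0.17$ GeV$^3$; our order in $\alpha_s$ does not distinguish the two schemes. The valence matrix element of $O_s$ in a meson vanishes under factorization. These estimates support the free quark treatment of mesons.

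Baryons are different. In the constituent quark model a Fierz transformation gives

$$
\langle O_s\rangle=-\frac1{12}|\psi(0)|^2\sum_{s\ \rm quarks}(3-\vec\sigma_b\vec\sigma_s).
$$

This is $-\frac14|\psi(0)|^2$ for $\Xi_b$, and likewise for $O_d$ in $\Lambda_b$ and $\Xi_b^-$. For $\Omega_b$ it is $-\frac56|\psi(0)|^2$. The matrix elements of ref.$^{12}$ then lead to the following spectator contributions:

| | $\vert\psi(0)\vert^2$ in GeV$^3$ | $\delta r_s$ | $\delta r_d$ |
|---|---|---|---|
| $\Lambda_b$ | 0.0132 | 0 | $-0.11$ |
| $\Xi_b^0$ | 0.0179 | $-0.15$ | 0 |
| $\Xi_b^-$ | 0.0179 ($s$), 0.0137 ($d$) | $-0.15$ | $-0.11$ |
| $\Omega_b$ | 0.021 | $-0.6$ | 0 |

Unlike eq.(13), these numbers are model estimates. The matrix elements are uncertain by about 35%, and we have neglected their non-valence parts and their evolution from 1.5 GeV to $m_b$. For $\Omega_b$ the correction is so large that higher powers may well matter.

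Two consequences do not depend on the model. First, by statement (a) all operators in $\Delta\Gamma_s$ are isoscalar. At order $\alpha_s$, and to all orders in $1/m_b$, isospin symmetry gives

$$
\Delta\Gamma_s(B^-)=\Delta\Gamma_s(\bar B^0),\qquad\Delta\Gamma_s(\Xi_b^0)=\Delta\Gamma_s(\Xi_b^-),\tag{15}
$$

although spectator effects split the lifetimes in each pair by 7–8%.

Second, all flavour blind terms, including the Darwin term, cancel in the total charmless width difference:

$$
\Delta\Gamma_s+\Delta\Gamma_d=\frac{\Delta\Gamma^{(0)}}{\zeta}\left[g_m\frac{m_s^2}{m_b^2}+96\pi^2h_1\frac{\langle O_d-O_s\rangle}{m_b^3}\right].\tag{16}
$$

For $B^\pm$ the last matrix element vanishes in the $U$-spin limit, and the sum is about $0.005\,\Delta\Gamma^{(0)}$ at $m_s=80$ MeV. The null test of ref.$^4$ thus holds through $1/m_b^3$. It does not extend to baryons. With the estimates above the sum is about $-0.1$, $+0.15$ and $+0.6$ times $\Delta\Gamma^{(0)}$ for $\Lambda_b$, $\Xi_b^0$ and $\Omega_b$, entirely within the Standard Model.

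We have not calculated the non-logarithmic $\alpha_s^2$ terms. Together with the choice of $m_c/m_b$ they still limit the accuracy of $\Delta\Gamma^{(0)}$, and for mesons they may exceed the power corrections. At leading power, however, they are the same for every beauty hadron. The leading dependence on the hadron is given by eq.(13), and it will be needed if inclusive measurements, which remain difficult, are extended to baryons.

**References**

1. M. Bander, D. Silverman and A. Soni, *Phys. Rev. Lett.* **43** (1979) 242.
2. J.-M. Gérard and W.-S. Hou, *Phys. Rev. Lett.* **62** (1989) 855; *Phys. Rev.* **D43** (1991) 2909. See also L. Wolfenstein, *Phys. Rev.* **D43** (1991) 151.
3. N. G. Uraltsev, *FSI phases and CP asymmetries in beauty: QCD point of view*, talk at DPF-92, preprint UND-HEP-92-BIG 08.
4. A. Lenz, U. Nierste and G. Ostermaier, hep-ph/9802202.
5. S. Meiser, P. Morell, A. Picazo Archilla and J. Virto, arXiv:2607.07198.
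6. I. I. Bigi, N. G. Uraltsev and A. I. Vainshtein, *Phys. Lett.* **B293** (1992) 430; M. Neubert and C. T. Sachrajda, hep-ph/9603202.
7. A. Lenz, M. L. Piscopo and A. V. Rusov, arXiv:2004.09527.
8. W.-S. Dai *et al.*, *Non-spectator contributions to inclusive charmless B decays*, hep-ph/9811226.
9. V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, *Fortsch. Phys.* **32** (1984) 585.
10. M. B. Voloshin, *Phys. Lett.* **B397** (1997) 275; G. Buchalla, G. Isidori and S.-J. Rey, *Nucl. Phys.* **B511** (1998) 594.
11. M. B. Voloshin, hep-ph/9604335.
12. A. Lenz, M. L. Piscopo and A. V. Rusov, arXiv:2607.06538, Tables I and III.
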